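# Coincidences in torus bundles over surfaces, tori and arbitrary bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke computed the minimum coincidence numbers of fibrewise maps between linear torus bundles over spheres, and asked what happens over other bases. We extend his theorem to every closed base when the fibre map has corank at most one, and to all maps when the base has free fundamental group. Over closed surfaces we compute all Nielsen numbers and prove the Wecken property outside one exceptional family, in which it fails. Over tori of any dimension we give an orbit-counting formula under a splitting or sign hypothesis. We also show that the Reidemeister invariant does not determine the minimum numbers over any closed surface other than the sphere.

## 1. Introduction

Let $B$ be a closed connected smooth $b$-manifold with fundamental group $\pi$. Let $M,N\to B$ be linear torus bundles, with fibres $T^m,T^n$ and structure groups $GL_m(\mathbb Z),GL_n(\mathbb Z)$, where $m,n\ge0$.

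For fibrewise maps $f_1,f_2:M\to N$, let $\mathrm{MC}_B$ and $\mathrm{MCC}_B$ be the least numbers of points and of path components of the coincidence set under fibrewise homotopies. The Nielsen number $\mathrm N_B$ counts the *essential* Reidemeister classes, namely those contributing nontrivially to the normal bordism invariant $\widetilde\omega_B$ of [GK]. One has $\mathrm N_B\le \mathrm{MCC}_B\le \mathrm{MC}_B$.

Let $L:\mathbb Z^m\to\mathbb Z^n$ be induced by $f_1-f_2$ on a fibre, and put
$$K=\ker L,\qquad G=\operatorname{coker}L,\qquad r=\operatorname{rank}G .$$
Koschorke's *Reidemeister invariant* is an affine action $g\mapsto\gamma*g$ of $\pi$ on $G$. Its orbits are the Reidemeister classes. We use the following notation:

- $\pi_g$ is the stabilizer of $g$, and $B_g=\widetilde B/\pi_g$.
- $V=G\otimes\mathbb R$, and $\bar g$ and $\Lambda$ are the images of $g$ and $G$ in $V$.
- $w(\gamma)=\pm1$ is the determinant of the linear part of $\gamma$ on $V$.

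We study the Wecken property
$$\mathrm{MCC}_B=\mathrm N_B,\qquad 
\mathrm{MC}_B=\begin{cases}\mathrm N_B&\text{if }\mathrm N_B=0\text{ or }m+b=n,\\ \infty&\text{otherwise.}\end{cases}\tag{W}$$

### Previous results

Koschorke [K1] proved (W) when $B$ is a point or a sphere, and expressed $\mathrm N_B$ through the Reidemeister invariant. He asked whether there is a comparable result over other bases [K1, §1]; see also [K2]. For $T^2$-bundles over the circle see also [GPV, V].

Over a general base, Gonçalves and Koschorke [GK] proved that $\mathrm N_B=0$ implies $\mathrm{MCC}_B=0$ in the stable range $m+b<2n-2$. Related non-fibrewise results treat maps into the circle [K4] and into nilmanifolds [GW]. I know of no earlier extension of Koschorke's theorem, with unrestricted fibre dimensions and monodromy, beyond spheres.

### New results

**Theorem A (arbitrary bases).** *Suppose that $r\le1$, or $r>b$, or $\pi$ is free. Then (W) holds, and the essential orbits are:*

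- *all orbits, if $r=0$;*
- *the infinite orbits and those with $w|_{\pi_g}$ nontrivial, if $r=1$;*
- *none, if $r\ge2$.*

Spheres have free fundamental groups, so this contains Koschorke's theorem. Over $S^1$, the condition on $w$ selects his odd order orbits.

**Theorem B (surfaces).** *Let $B$ be any closed surface.*

*(a) (W) holds, except possibly when $\chi(B)<0$, $n=2$ and $L=0$.*

*(b) Let $r=2$, the only case not covered by Theorem A. Let $e_g\in H^2_c(B_g;\mathbb Z_w)$ be the sum of winding numbers (3), and let $c_g\in H^2(B_g;K)$ be the extension class of (1). An infinite orbit is essential if and only if $e_g\neq0$. A finite orbit is essential if and only if*
$$e_g\notin\{\phi_*c_g:\phi\in\operatorname{Hom}_{\pi_g}(K,\mathbb Z_w)\}.$$

For $B=T^b$, list the one-dimensional composition factors of the real $\pi$-module $V$. Their signs define a homomorphism $\operatorname{sgn}$ from $\pi$ to a product of copies of $\{\pm1\}$. Call the orbit of $g$ *full* if
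$$\operatorname{rank}(\pi/\pi_g)+\dim_{\mathbb Z/2}\operatorname{sgn}(\pi_g)=r .$$
For any base, call a class *removable* if some fibrewise homotopy makes that one class empty. This is Brooks's notion of inessentiality.

**Theorem C (tori and flat manifolds).**

*(a) Let $B=T^b$. Then $\mathrm{MCC}_B$ is at most the number of full orbits. Suppose that $K$ has a $\pi$-invariant complement in $\mathbb Z^m$, or that $|\operatorname{sgn}(\pi)|\le2$. Then (W) holds, and the essential orbits are exactly the full ones.*

*(b) Suppose that $B$ is flat, or that some orbit is finite. Then $\mathrm{MCC}_B$ equals the number of non-removable classes. If also $r\le2$, then (W) holds.*

The complement in (a) exists, for example, if $L$ is injective or $M$ is a trivial bundle.

**Theorem D (sharpness).**

*(a) Suppose $x_1\cdots x_r\ne0$ for some $x_i\in H^1(B;\mathbb Z/2)$ with $r\geq2$. Then there are two pairs of maps, with the same bundles, the same $L$ of corank $r$ and the same Reidemeister invariant, such that $\mathrm{MCC}_B=\mathrm N_B$ is $1$ for one pair and $0$ for the other.*

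*(b) Over every closed surface with $\chi(B)<0$, the difference $\mathrm{MCC}_B-\mathrm N_B$ is unbounded for $m=0$, $n=2$.*

*(c) Over every closed orientable surface of genus at least $4$, some linear $T^2$-bundle has a fibrewise selfmap $\varphi$ with $\widetilde\omega_B(\varphi,\mathrm{id})=0$ that is not fibrewise homotopic to a fixed point free map.*

Thus **(W) holds for all maps over a closed surface exactly when $\chi(B)\ge0$.**

Part (a) applies to all closed surfaces except $S^2$, and to $T^b$ whenever $2\le r\le b$. Together with Theorem A it answers Koschorke's question for each pair $(b,r)$: **the Reidemeister invariant determines $\mathrm{MCC}_B$ over all closed $b$-manifolds exactly when $r\le1$ or $r>b$.**

## 2. The equivariant model

As in [K1, §3], coincidences are the zeros of $f=f_1-f_2$, and it suffices to deform $f$. Write $M=\widetilde M/\Gamma$, where $\widetilde M=\widetilde B\times\mathbb R^m$ and $\Gamma=\mathbb Z^m\rtimes\pi$. The map $f$ lifts to $F:\widetilde M\to\mathbb R^n$ with
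$$F((a,\gamma)y)=\gamma F(y)+La+v(\gamma)$$
for a crossed homomorphism $v:\pi\to\mathbb Z^n$.

So $F$ is equivariant for an affine action of $\Gamma$, and $\gamma*g=\gamma g+[v(\gamma)]$. By homotopy lifting and convexity, the equivariant maps $\widetilde M\to\mathbb R^n$ induce exactly the maps fibrewise homotopic to $f$. The zero set of $f$ is $F^{-1}(\mathbb Z^n)/\Gamma$.

For $g\in G$ choose a representative $u\in\mathbb Z^n$. Its stabilizer is an extension
$$1\to K\to\Gamma_u\to\pi_g\to1,\tag{1}$$
whose class pulls back to $c_g\in H^2(B_g;K)$.

On $M_g=\widetilde M/\Gamma_u$, the map $F-u$ is a section $\sigma_g$ of the flat $\mathbb R^n$-bundle $\mathcal N$ associated with $N$. Its zero set $C_g$ is compact and projects homeomorphically onto the coincidence class of $g$. The class is removable if some equivariant $F$ omits $u$.

We fix a small open disc bundle $\mathcal D\subset\mathcal N$ that embeds in $N$ around the zero section. Where $f$ takes values in $\mathcal D$, we treat it as a section of a vector bundle.

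### The index

The Thom class of $\mathcal N$, with twisted integer coefficients, pulls back under $\sigma_g$ to a homotopy invariant
$$o_g\in H^n_c(M_g;\mathbb Z_{\mathcal N}).$$

The invariant $\widetilde\omega_B$ lives on the space of pairs consisting of $x\in M$ and a path in the fibre from $f(x)$ to $0$. Lifting and straightening paths shows that this space is homotopy equivalent to the disjoint union of the $M_g$, one for each orbit. For transverse $\sigma_g$, the summand of $\widetilde\omega_B$ is the bordism class of $C_g\subset M_g$ with normal bundle $\mathcal N$. Its Hurewicz image is Poincaré dual to $o_g$. Hence $o_g\ne0$ implies that $g$ is essential.

For $n=2$ the converse holds. Indeed, the sphere bundle has fibre $S^1$, so $o_g$ is the only obstruction to making $\sigma_g$ nowhere zero by a compactly supported homotopy. The zeros of a generic such homotopy form a nullbordism.

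Let $\mathrm N^{\mathbb Z}\le \mathrm N_B$ count the orbits with $o_g\ne0$. Call $f$ *sharp* if it deforms to a map whose zero set has exactly $\mathrm N^{\mathbb Z}$ path components, these being points when $m+b=n$.

**Lemma 1.** *If $f$ is sharp, then (W) holds, and $g$ is essential exactly when $o_g\ne0$.*

*Proof.* We have $\mathrm N^{\mathbb Z}\le\mathrm N_B\le\mathrm{MCC}_B\le\mathrm N^{\mathbb Z}$. If $m+b<n$, a generic map has no zeros. If $m+b>n$ and some deformation has finitely many zeros, then $H^n(M_g,M_g\setminus C_g;\mathbb Z_{\mathcal N})=0$. So every $o_g$ vanishes and $\mathrm N_B=0$. ∎

### Standard form

Let $h:\widetilde B\to V$ be any smooth map equivariant for the affine action. It lifts to a smooth map $\tilde s:\widetilde B\to\mathbb R^n$ with $\tilde s(\gamma t)=\gamma\tilde s(t)+v(\gamma)$. Both $h$ and $\tilde s$ exist because they are sections of bundles of affine spaces. We may therefore take
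$$F(t,x)=Lx+\tilde s(t).$$
In this form, $C_g$ is a bundle over $Z_g=h^{-1}(\bar g)/\pi_g\subset B_g$, with fibre the torus $(K\otimes\mathbb R)/K$.

The map $h-\bar g$ is a section of the flat bundle $\mathcal V$ with fibre $V$ over $B_g$, with compact zero set $Z_g$. It defines a class $e_g\in H_c^r(B_g;\mathbb Z_w)$.

Let $M'$ be the torus bundle with lattice $\mathbb Z^m/K$, which has rank $d=n-r$. Then $f=f'\circ q$, where $q:M\to M'$ is a bundle with torus fibres and $f'$ has the same Reidemeister invariant as $f$. We mark the data of $f'$ with primes.

The section $\sigma'_g$ identifies $M'_g$ with the affine subbundle of $\mathcal N\to B_g$ lying over the section $h-\bar g$. Split $\mathcal N=\mathcal I\oplus\mathcal V$, where $\mathcal I$ has fibre $L\mathbb R^m$. Then $M'_g$ is the total space of $\mathcal I$, and $\sigma'_g(y)=(y,h-\bar g)$. Writing $\operatorname{Th}$ for the Thom isomorphism, we get
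$$o'_g=\operatorname{Th}(e_g),\qquad o_g=q^*o'_g.\tag{2}$$

**Lemma 2.** *If $r\le2$ and the orbit of $g$ is infinite, then $o_g\ne0$ if and only if $e_g\ne0$.*

*Proof.* Use the Leray spectral sequence with compact supports of $q:M_g\to M'_g$. By the Thom isomorphism, $E_2^{ij}$ is $H_c^{i-d}(B_g)$ with local coefficients. Since $B_g$ is connected and noncompact, this vanishes for $i\le d$. Differentials into position $(n,0)$ start in columns $i\le n-2\le d$. So $q^*$ is injective in degree $n$, and (2) applies. ∎

## 3. Clean position

Call $h$ *clean of rank $a$* if $dh$ has constant rank $a$ and, whenever $Z_g$ is nonempty, it is connected and $B_g$ is diffeomorphic to a vector bundle with zero section $Z_g$.

In that case each nonempty $C_g$ is a closed connected manifold. Let $\xi_g$ be the pullback to $C_g$ of $\operatorname{coker}dh$. It has rank $r-a$. Euler classes below have twisted integer coefficients, and the Euler class in rank zero is $1$.

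**Lemma 3.** *Let $h$ be clean of rank $a$.*

*(a) For nonempty $C_g$, we have $o_g\ne0$ if and only if $e(\xi_g)\ne0$.*

*(b) If each $\xi_g$ with zero Euler class has a nowhere zero section, then $f$ is sharp. This holds whenever $r-a\le2$.*

*(c) $\mathrm{MCC}_B$ is the number of non-removable classes.*

*Proof.* First, $M_g$ is a vector bundle with zero section $C_g$. Indeed, by homotopy invariance of bundles, $M_g$ is a vector bundle over $M_g|_{Z_g}$. The latter is a vector bundle over $C_g$: choose a complement to $K\otimes\mathbb R$ in the flat $\mathbb R^m$-bundle over $Z_g$, and translate $C_g$ by its vectors.

(a) Along $C_g$, the derivative of $\sigma_g$ embeds the normal bundle of $C_g$ in $\mathcal N$, with cokernel $\xi_g$. Split $\mathcal N$ accordingly on a small tubular neighbourhood, and write $\sigma_g=(\sigma_1,\sigma_2)$. Then $\sigma_1$ vanishes transversely and exactly on $C_g$.

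Given a section $\eta$ of $\xi_g$, replace $\sigma_g$ by $(\sigma_1,\sigma_2+\rho\eta)$, where $\rho$ is a small bump function, positive on $C_g$. This changes $f$ only near $C_g$, keeps the values there in $\mathcal D$, and replaces $C_g$ by $\eta^{-1}(0)$. Taking $\eta$ transverse shows that the dual of $o_g$ is the image of the dual of $e(\xi_g)$ under the homotopy equivalence $C_g\to M_g$.

(b) The same modification removes each class with $e(\xi_g)=0$. If $m+b=n$, then $\dim C_g=\operatorname{rank}\xi_g$, so for the other classes we can choose a continuous $\eta$ with a single zero. In ranks $1$ and $2$, the Euler class is the only obstruction to a nowhere zero section.

(c) The number of non-removable classes is clearly a lower bound. Suppose $g$ is removable, so that some equivariant map gives a nowhere zero section on $M_g$. The linear homotopy from $\sigma_g$ to this section has compact zero set.

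Hence the restriction of $\sigma_g$ to a sufficiently large sphere bundle of $M_g\to C_g$ extends without zeros over the disc bundle. Since $\sigma_g$ vanishes only on $C_g$, radial scaling gives the same statement for every radius. Take a radius so small that the disc bundle embeds in $M$, misses the other classes and maps into $\mathcal D$. Rescale the extension to take values in $\mathcal D$. This removes $C_g$ without creating zeros. Doing so for all removable classes proves (c). ∎

**Lemma 4.** *A clean $h$ exists if some orbit is finite or if $B$ is flat.*

*Proof.* The barycentre $z\in V$ of a finite orbit is fixed by $\pi$, and $h\equiv z$ is clean of rank $0$.

Now let $B$ be flat. By Bieberbach's theorem, $\pi\subset\mathbb R^b\rtimes\Phi$, where $\Phi\subset O(b)$ is the finite group of linear parts, and $A=\pi\cap\mathbb R^b$ is a lattice.

Regard the affine action on $V$ as a linear action on $W=V\oplus\mathbb R$, identifying the affine space $V$ with $V\times\{1\}$. Write $W=W_1\oplus W'$, where $W_1$ is the common generalized $1$-eigenspace of $A$ and $W'$ is its invariant complement. Then $W'\subset V\times\{0\}$. So
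$$P=W_1\cap(V\times\{1\})$$
is a nonempty affine subspace. It is $\pi$-invariant because $A$ is normal.

The logarithm of the unipotent action of $A$ on $W_1$ extends to a linear map $\ell:\mathbb R^b\to\operatorname{End}W_1$ with commuting nilpotent values. By linearity, $\ell$ is compatible with conjugation by $\pi$. Thus $\exp\ell$ and the action of $\pi$ combine to an affine action of $\mathbb R^b\cdot\pi=\mathbb R^b\rtimes\Phi$ on $P$.

Choose $p\in P$ fixed by the finite group $\Phi$, and put
$$h(t)=\exp(\ell(t))\,p .$$
This map is equivariant and has constant rank. Its nonempty fibres are the cosets of the linear subspace $\{t:\ell(t)p=0\}$. Orthogonal projection onto $h^{-1}(\bar g)$ is $\pi_g$-equivariant and makes $B_g$ a vector bundle over $Z_g$. ∎

Lemmas 1, 3 and 4 prove **Theorem C(b)**.

## 4. Joining components

The next lemma adapts the classical arc argument of Nielsen theory. Compare the bound by the Reidemeister number for $n\ne2$ in [K3].

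**Lemma 5.** *Let $n\ge2$ and $\dim M\ge3$, and let $F$ be transverse to $\mathbb Z^n$.*

*(a) Suppose $F:\widetilde M\setminus F^{-1}(\mathbb Z^n)\to\mathbb R^n\setminus\mathbb Z^n$ is onto on fundamental groups, as is automatic for $n\ge3$. Then $f$ deforms to a map whose nonempty classes are path connected.*

*(b) If $\dim M=n\ge3$, then $f$ is sharp.*

*Proof.* (a) Let $C$ be the zero set. Connect the components of each class by finitely many paths, each lifting to a path with both ends in the same $F^{-1}(u)$. Since $n\geq2$, we may assume that they meet $C$ only at their ends.

Remove short end segments from a lifted path. The image of the middle part is a path in $\mathbb R^n\setminus\mathbb Z^n$ with both ends near $u$. By hypothesis, we can insert a loop of $\widetilde M\setminus F^{-1}(\mathbb Z^n)$ so that this image becomes homotopic in $\mathbb R^n\setminus\mathbb Z^n$, relative to its ends, into a small punctured ball about $u$. Since $\dim M\geq3$, we may then make the paths disjoint embedded arcs in $M$.

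On the middle parts, $f$ is now homotopic without zeros to a map into $\mathcal D$. Extend this homotopy to $M\setminus C$, with compact support and fixed on the end segments. This is possible by homotopy extension for sections of the bundle with fibre $T^n\setminus\{0\}$. The zero set is unchanged, and the arcs now map into $\mathcal D$.

Finally, multiply $f$ by a function $M\to[0,1]$ that vanishes exactly on the arcs and equals $1$ outside a compact subset of $f^{-1}(\mathcal D)$. The new zero set is the union of $C$ and the arcs.

(b) Each class is finite. Join one of its points to all the others by arcs forming a tree, and deform $f$ as above so that the tree maps into $\mathcal D$. A small regular neighbourhood of the tree is a ball. Coning the boundary values leaves a single zero, whose degree is the sum of the local indices.

This sum represents $o_g$ in $H^n_c(M_g;\mathbb Z_{\mathcal N})$, which is $\mathbb Z$ or $\mathbb Z/2$. In the second case, the sign of each summand can be prescribed by initially inserting a sign-reversing loop of $M_g$ into its arc. So if $o_g=0$ we can arrange degree zero, and Hopf's theorem removes the zero. ∎

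## 5. Proof of Theorem A

If $r>b$, a generic $h$ misses $\Lambda$, so $f$ deforms to a map without zeros.

Suppose $\pi$ is free and $r\ge2$. Map $\widetilde B$ equivariantly to the Cayley tree of $\pi$, and map this tree equivariantly to the path connected space $V\setminus\Lambda$. After smoothing, we again have an $h$ that misses $\Lambda$.

Suppose $r\le1$ and some orbit is finite. Take $h\equiv z$. By Lemma 3, $f$ is sharp, and for $r=0$ every orbit is essential. For $r=1$, the group acts on $V$ through at most the reflection in $z$, so all orbits are finite. If $w|_{\pi_g}$ is nontrivial, then $\bar g=z$. For $\bar g=z$, the line bundle $\xi_g$ is nontrivial exactly when $w|_{\pi_g}$ is, because $C_g\to B_g$ has connected fibres. This gives the stated criterion.

There remains the case $r=1$ with all orbits infinite. Identify $(V,\Lambda)$ with $(\mathbb R,\mathbb Z)$. The image of $\pi$ in the infinite dihedral group $\operatorname{Aff}(\mathbb Z)$ is infinite, so some $\gamma$ acts as a nonzero translation.

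**Every class is essential.** Choose $c:\mathbb R\to\widetilde B$ with $c(t+1)=\gamma c(t)$. Then $h\circ c$ is proper of degree $\pm1$. The function $|h-\bar g|$ descends to $B_g$, so $c$ is proper as a map to $B_g$. We get $c^*e_g=\pm1\in H^1_c(\mathbb R)$, and Lemma 2 gives $o_g\ne0$.

If $b=1$, sharpness follows from Lemmas 3 and 4. Let $b\ge2$. Then $m+b>n$, so it suffices to make every class path connected. Take $h$ transverse to $\mathbb Z$.

**The case $n\ge3$.** Apply Lemma 5(a).

**The case $n=2$.** We check the hypothesis of Lemma 5(a). Choose a basis of $\mathbb Z^2$ with $L\mathbb R^m=\mathbb R\times\{0\}$. In suitable coordinates on $\widetilde M=\widetilde B\times\mathbb R\times\mathbb R^{m-1}$,
$$F(t,y,y')=(y,h(t)).$$
The line $H=\{1/2\}\times\mathbb R$ has connected preimage. For each integer $j$, the map $F$ has a section over a thin strip around $\mathbb R\times\{j\}$, because $h$ is onto and transverse to $j$.

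Loops in these strips, based on the contractible set $H$, generate $\pi_1(\mathbb R^2\setminus\mathbb Z^2)$. They lift to loops based on the connected set $F^{-1}(H)$. This proves the required surjectivity.

**The case $n=1$.** Here $G=\mathbb Z$, and we use tubing in the style of Stallings. Put $J=\frac12\mathbb Z$. Among equivariant maps $h$ transverse to $J$, choose one for which the hypersurface $h^{-1}(J)/\pi\subset B$ has the fewest components. Call the components of $h^{-1}(J)$ *walls*, and the components of its complement in $\widetilde B$ *regions*. We claim:

$(*)$ Two walls at the same level $j$ that border a common region are $\pi$-equivalent.

No nontrivial element of $\operatorname{Aff}(\mathbb Z)$ preserves a component of $\mathbb R\setminus J$. So $h$ descends to the image of the region in $B$. If the two walls had different images, we could join these by an embedded arc through the image of the region, with $h=j$ at both ends. Pushing $h$ across the level $j$ in a thin tube around the arc replaces the two components by their connected sum. This contradicts minimality and proves $(*)$.

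Let $\pi^0$ be the kernel of the action on $V$. Suppose a region $R$ borders regions $R_1,R_2$ across walls $Y_1,Y_2$ at the same level $j$. By $(*)$, $Y_2=\gamma Y_1$ for some $\gamma$ fixing $j$.

- If $\gamma\in\pi^0$, then $R_2=\gamma R_1$.
- Otherwise $\gamma$ acts as the reflection in $j$. Then $\gamma R_1=R$ and $\gamma R=R_2$, so $R_2=\gamma^2R_1$ with $\gamma^2\in\pi^0$.

Thus, in the adjacency graph of regions modulo $\pi^0$, each vertex has at most one neighbour above it and at most one below it. This graph is connected, so it has at most one vertex over each component of $\mathbb R\setminus J$.

Any two walls at level $j$ can therefore be moved by $\pi^0$ to border a common region. By $(*)$, they are equivalent under the stabilizer of $j$. Hence every $Z_g$, and so every $C_g$, is connected. ∎

## 6. Proof of Theorem B

By Theorem A we may assume $r=2$. Then $n=2$ is equivalent to $L=0$.

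**(a)** If some orbit is finite or $B$ is flat, then $f$ is sharp by Lemmas 3 and 4. This covers all surfaces with $\chi\ge0$.

Suppose that all orbits are infinite and $n\ge3$. Then $\dim M'=2+d=n$. By Lemma 5(b) and (2), $f'$ deforms to a map with one zero for each orbit with $e_g\ne0$, and no other zeros. Its composite with $q$ has one torus of zeros for each such orbit. By Lemma 2, these are exactly the orbits with $o_g\neq0$. If $m+2=n$, the tori are points. So $f$ is sharp.

**(b)** In every case $g$ is essential exactly when $o_g\ne0$, since $f$ is sharp or $n=2$. Lemma 2 settles infinite orbits.

For a finite orbit take $h\equiv z$. If $\bar g\ne z$, both $e_g$ and $o_g$ vanish. If $\bar g=z$, then $e_g=e(\mathcal V)$. By Lemma 3(a), $o_g\ne0$ exactly when $e_g$ pulls back nontrivially to the torus bundle $C_g\to B_g$. The fundamental group extension of this bundle is (1), and its Serre spectral sequence gives the exact sequence
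$$\operatorname{Hom}_{\pi_g}(K,\mathbb Z_w)\xrightarrow{\ \phi\mapsto\pm\phi_*c_g\ }H^2(B_g;\mathbb Z_w)\longrightarrow H^2(C_g;\mathbb Z_w).$$
This is the stated criterion.

It remains to compute $e_g$. Give $B$ a cell structure with one vertex and one $2$-cell. Choose $p\in V\setminus\Lambda$ and, for each generator $\gamma$, a path in $V\setminus\Lambda$ from $p$ to $\gamma*p$. These choices define $h$ on the $1$-skeleton of $\widetilde B$. The boundary of a lifted $2$-cell $\Delta$ maps to a closed plane curve $\mathcal P$, traced out by the surface relator.

Let $\epsilon$ be the product of $w$ and the orientation character of $B$. By duality, $H^2_c(B_g;\mathbb Z_w)$ is $\mathbb Z$ if $\epsilon|_{\pi_g}$ is trivial, and $\mathbb Z/2$ otherwise. Counting the zeros of $h-\bar g$ on the cells $\gamma^{-1}\Delta$ of $B_g$ gives the finite sum
$$e_g=\sum_{\gamma\in\pi/\pi_g}\epsilon(\gamma)\,\operatorname{wind}(\mathcal P,\gamma*\bar g).\tag{3}$$
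This completes the proof. ∎

## 7. Proof of Theorem C(a)

Use the notation of Lemma 4, with $\pi=A$ and $\Phi=1$. Any $p\in P$ may be used to define $h$.

**Step 1: a full orbit has $\bar g\in P$.** Let $Y\subset W$ be the span of the orbit of $(\bar g,1)$, and write $\dim Y=y+1$. Since $\pi$ is abelian, $\pi_g$ acts trivially on $Y$. In particular it acts trivially on a $y$-dimensional submodule of $V$, so
$$\dim\operatorname{sgn}(\pi_g)\le r-y.$$

The algebra $R\subset\operatorname{End}Y$ spanned by $\pi$ is commutative and has a cyclic vector, so it has dimension $y+1$. Its unit group is therefore a product of a compact group and some $\mathbb R^j$ with $j\le y+1$.

The image of $\pi$ in $R^\times$ preserves the lattice generated by the orbit. It is thus discrete and is killed by $\log|\det|$. It is also killed by $\log|\kappa|$, where $\kappa:R\to\mathbb R$ is the action on the last coordinate. Its rank is that of $\pi/\pi_g$, because $G\to\Lambda$ has finite fibres.

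If $\bar g\notin P$, then $Y\cap W'\ne0$. The projection onto this summand lies in $R$, and scaling this summand alone shows that the two real characters are independent. So $\operatorname{rank}(\pi/\pi_g)\le y-1$, and the orbit is not full.

**Step 2: description of full orbits.** For $\bar g\in P$, take $p=\bar g$. Since $Z_g$ is compact, $\pi_g$ is a lattice in the subspace $h^{-1}(\bar g)$. So $\operatorname{rank}(\pi/\pi_g)$ is the dimension of the $\mathbb R^b$-orbit of $\bar g$, which is at most $\dim P$. Also
$$\dim\operatorname{sgn}(\pi_g)\le\dim W'=r-\dim P.$$
Hence the orbit is full exactly when both of the following hold:

1. The $\mathbb R^b$-orbit of $\bar g$ is open in $P$.
2. All composition factors of $W'$ are one-dimensional, and their signs are linearly independent on $\pi_g$.

**Step 3: the bundle $\xi_g$.** Suppose the $\mathbb R^b$-orbit of $p$ is open and contains $\bar g$. Then $\xi_g$ is pulled back from the flat bundle with fibre $W'$ over the torus $Z_g$. As a vector bundle, the latter is the sum of the bundles of its composition factors. These are real line bundles $\lambda_i$ and flat complex line bundles. Flat complex line bundles over a torus are trivial.

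Suppose condition 2 fails. Then either there is a trivial summand, or the classes $w_1(\lambda_i)$ span a space of some dimension $j$ smaller than their number. In the latter case, integral lifts of a basis give a map $Z_g\to T^j$ from which all the $\lambda_i$ are pulled back. Their sum has rank greater than $j$. In both cases $\xi_g$ has a nowhere zero section.

Suppose condition 2 holds. Then $\prod w_1(\lambda_i)\ne0$ in the exterior algebra $H^*(Z_g;\mathbb Z/2)$. This class remains nonzero on $C_g$ under either hypothesis of the theorem:

- If $K$ has an invariant complement $H$, requiring $x\in H\otimes\mathbb R$ defines a section of $C_g\to Z_g$.
- If $|\operatorname{sgn}(\pi)|\le2$, the class has degree at most one, and $C_g\to Z_g$ has connected fibres.

Thus $e(\xi_g)\ne0$. Taking $p=\bar g$ shows that, under either hypothesis, every full orbit has $o_g\neq0$.

**Step 4: conclusion.** If $P$ contains an open $\mathbb R^b$-orbit, choose $p$ in it. Every nonempty class then satisfies condition 1. By Step 3 and the modification in Lemma 3, all classes that are not full can be removed. This gives the upper bound. Under either hypothesis, Lemma 3(b) also gives sharpness.

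If no orbit is open, the countably many orbits meeting $\Lambda$ have measure zero in $P$. Choose $p$ outside them. Then there are no zeros, and by Step 2 there are no full orbits. ∎

## 8. Proof of Theorem D

### (a) The Reidemeister invariant is insufficient

Let $\chi_i:\pi\to\{\pm1\}$ correspond to $x_i$. Define $M$, with $m=2$, by
$$\gamma(x,y)=\begin{cases}\chi_1(\gamma)(x,y)&\text{if }\chi_2(\gamma)=1,\\ \chi_1(\gamma)(y,x)&\text{if }\chi_2(\gamma)=-1.\end{cases}$$
Define $N$, with $n=r+1$, by the monodromy $\operatorname{diag}(\chi_1,\chi_1,\chi_2,\dots,\chi_r)$. Pair the zero map with each of the maps given by
$$F_0=(x+y,0,\dots,0),\qquad F_1=(x+y+\tfrac12,0,\dots,0).$$
They have the same $L$. Their crossed homomorphisms take values in $L\mathbb Z^2$, so both Reidemeister invariants are the linear action $\operatorname{diag}(\chi_1,\dots,\chi_r)$ on $\mathbb Z^r$.

The zero set for $F_0$ is a circle bundle over $B$ with a section. Its bundle $\xi_0$ has top Stiefel–Whitney class $x_1\cdots x_r\neq0$. By Lemma 3(a), $\mathrm{MCC}_B=\mathrm N_B=1$.

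On the other hand,
$$\Bigl(x+y+\tfrac12,\ \tfrac14(\sin2\pi x+\sin2\pi y),\ \tfrac14(\cos2\pi x-\cos2\pi y),\ 0,\dots,0\Bigr)$$
has the same equivariance as $F_1$. When its first coordinate is an integer, the next two are $\frac12(\sin2\pi x,\cos2\pi x)\notin\mathbb Z^2$. So $\mathrm{MCC}_B=\mathrm N_B=0$ for $F_1$. ∎

### (b) An unbounded gap

We first prove a component version of a known estimate for roots of surface maps; compare [BGZ].

*If $\Sigma$ is a closed connected oriented surface, $s:\Sigma\to T^2$ has degree $D\neq0$, and $s^{-1}(0)$ has $c$ path components, then*
$$c\ge|D|+\chi(\Sigma).\tag{4}$$

Choose a compact subsurface neighbourhood $U$ of $s^{-1}(0)$ that maps into a small disc about $0$ and has at most $c$ components. After a retraction of the target, the complementary subsurface $X$ maps to the one-holed torus, boundary to boundary, with degree $D$. Kneser's degree inequality, applied to the doubles, gives
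$$|D|\le\sum_i\max(0,-\chi(X_i)),$$
where the $X_i$ are the components of $X$.

Let $U^+$ be the union of $U$ and the disc components of $X$. It is not all of $\Sigma$, and it has at most $c$ components, so $\chi(U^+)\le c$. The sum above equals $\chi(U^+)-\chi(\Sigma)$. This proves (4).

Now take $m=0$, so that fibrewise maps are sections of $N$.

If $B$ is orientable, let $N=B\times T^2$. Collapse $B$ to $T^2\vee T^2$, and map the summands to $T^2$ by the identity and by a map of degree $D-1$. There is one Reidemeister class, so $\mathrm N_B\le1$. By (4), $\mathrm{MCC}_B\ge D+\chi(B)$.

If $B$ is nonorientable, write $B=T^2\#B'$ with $B'$ nonorientable. Give $N$ the monodromy $\operatorname{diag}(1,w_B)$, where $w_B$ is the orientation character. Let the section be zero on $B'$. On the torus summand, let it be the collapse to $T^2$ followed by the linear map with columns $(1,1)$ and $(0,D)$, with $D>0$ odd.

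The action on $\mathbb Z^2$ contains the translations $(1,1)$, $(1,-1)$ and $(0,D)$. It is therefore transitive, and $\mathrm N_B\le1$.

On the orientation cover the section becomes a map to $T^2$ of degree $\pm2D$. The two torus summands contribute with the same sign, because the deck transformation reverses the orientations of both source and target. A zero set with $c$ path components lifts to one with at most $2c$. So (4) again gives $\mathrm{MCC}_B\ge D+\chi(B)$. ∎

### (c) Unremovable fixed points with zero obstruction

We use two published theorems.

- **Mosher** [Mo]; see also [FM, Theorems 1.3 and 1.4]. Suppose two pseudo-Anosov classes of a closed oriented hyperbolic surface $S$ have four distinct invariant projective foliations. Then sufficiently high powers freely generate a group $\Theta$ such that $\pi_1S\rtimes\Theta$ is word hyperbolic.
- **Mineyev** [Mi]. Every class in $H^2(E;\mathbb R)$ of a word hyperbolic group $E$ has a bounded representative.

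**A hyperbolic group.** Choose hyperbolic matrices $A_1,A_2\in SL_2(\mathbb Z)$ with no common eigenline. They act on the orbifold obtained from $T^2$ by making $0$ a cone point of order two. Its fundamental group is the cocompact Fuchsian group
$$\mathcal O=\langle x,y\mid[x,y]^2\rangle.$$
Take a torsion-free characteristic subgroup $\pi_1S$ of finite index. The $A_i$ lift to pseudo-Anosov maps of $S$, whose foliations lift the four eigendirections.

Replace the $A_i$ by high powers, and let $\Theta$ be the free group on them. By Mosher's theorem, $E=\mathcal O\rtimes\Theta$ has a hyperbolic subgroup of finite index, so it is hyperbolic.

Let $X$ be the linear $T^2$-bundle over a wedge of two circles with monodromies $A_1,A_2$. It is aspherical. If $X^\circ$ is the complement of its zero section, the homomorphism induced by inclusion factors as
$$\pi_1X^\circ=\langle x,y\rangle\rtimes\Theta\longrightarrow E\longrightarrow\mathbb Z^2\rtimes\Theta=\pi_1X.\tag{5}$$

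**The section.** Choose nonzero $u_1,u_2\in\mathbb Z^2$ with $(A_1-1)u_1+(A_2-1)u_2=0$. Let $a_i,b_i$ be standard generators of $\pi$. For integers $D,t$, define an affine action on $\mathbb Z^2$ as follows:

- $a_1,a_2$ act linearly by $A_1,A_2$;
- $b_1,b_2$ translate by $Du_1,Du_2$;
- $a_3,b_3,a_4,b_4$ translate by $(1,0),(0,1),(1,0),(0,t)$;
- all other generators act trivially.

The surface relation holds by the choice of the $u_i$. The action defines a linear bundle $N\to B$ and a homotopy class of sections $s$. Put $M=N$ and $\varphi(x)=x+s(p_Nx)$, where $p_N$ is the bundle projection. For the pair $(\varphi,\mathrm{id})$ we have $L=0$, and the action above is the Reidemeister invariant.

The action is transitive, so there is one class, and $\epsilon$ is trivial. By (3), $e_g$ is the sum of the winding numbers of $\mathcal P$ around all lattice points. Take $p=(\frac12,\frac12)$ and straight paths for $a_4,b_4$. The fourth commutator traces a rectangle contributing $t$, and the rest of $\mathcal P$ does not depend on $t$.

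For each $D$ we can therefore choose $t$ with $e_g=0$. By Theorem B(b), $\widetilde\omega_B(\varphi,\mathrm{id})=0$.

**The fixed points cannot be removed.** The bundle $N$ is pulled back from $X$ by a map of $B$ to the wedge of circles. We may choose this map so that the preimage of the midpoint of the first circle is a curve parallel to $b_1$. The section $s$ gives a map $\hat s:B\to X$. It sends this curve to $D$ times a fixed nonzero homology class of the fibre over that midpoint.

Choose a linear form taking the value $1$ on this class. Intersecting a $2$-cycle with that fibre and applying the form defines $\theta\in H^2(X;\mathbb R)$. This class is independent of $D$ and $t$, and
$$|\langle\hat s^*\theta,[B]\rangle|=|D|.$$

Suppose $\varphi$ deforms to a fixed point free map. Restricting to the zero section of $M$ deforms $s$ to a nowhere zero section. By (5), $\hat s_*:\pi\to\pi_1X$ then factors through $E$.

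By Mineyev's theorem, the pullback of $\theta$ to $E$ has a bounded representative. Evaluating on a fixed cycle representing the fundamental class of $\pi$ bounds $|\langle\hat s^*\theta,[B]\rangle|$ independently of $D$ and $t$. For large $D$ this is a contradiction. ∎

## References

[BGZ] S. Bogatyi, D. L. Gonçalves, H. Zieschang, *The minimal number of roots of surface mappings and quadratic equations in free groups*, Math. Z. 236 (2001).

[FM] B. Farb, L. Mosher, *Convex cocompact subgroups of mapping class groups*, Geom. Topol. 6 (2002), 91–152.

[GK] D. L. Gonçalves, U. Koschorke, *Nielsen coincidence theory of fibre-preserving maps and Dold's fixed point index*, Topol. Methods Nonlinear Anal. 33 (2009), 85–103.

[GPV] D. L. Gonçalves, D. Penteado, J. P. Vieira, *Fixed points on torus fiber bundles over the circle*, Fund. Math. 183 (2004), 1–38.

[GW] D. L. Gonçalves, P. Wong, *Coincidence Wecken property for nilmanifolds*, arXiv:1704.02550.

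[K1] U. Koschorke, *Fixed points and coincidences in torus bundles*, J. Topol. Anal. 3 (2011); arXiv:1002.1852.

[K2] U. Koschorke, *Reidemeister coincidence invariants of fiberwise maps*, arXiv:1305.1654.

[K3] U. Koschorke, *Minimum numbers and Wecken theorems in topological coincidence theory. I*, arXiv:1305.1664.

[K4] U. Koschorke, *Nielsen coincidence theory in arbitrary codimensions*, J. Reine Angew. Math. 598 (2006); arXiv:math/0408044.

[Mi] I. Mineyev, *Straightening and bounded cohomology of hyperbolic groups*, Geom. Funct. Anal. 11 (2001), 807–839.

[Mo] L. Mosher, *A hyperbolic-by-hyperbolic hyperbolic group*, Proc. Amer. Math. Soc. 125 (1997).

[V] J. P. Vieira, *Coincidence of maps on torus fibre bundles over the circle*, Topol. Methods Nonlinear Anal. 46 (2015), 507–548.
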